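\documentclass[11pt]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.54cm]{geometry}

\newcommand{\tri}{\mathfrak{T}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\fac}[1]{\langle #1 \rangle}

\begin{document}

\title{Computing Turaev-Viro invariants of every degree in single exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Turaev-Viro invariant $\tv_{r,q}$ of a $3$-manifold triangulation with $n$
tetrahedra is a sum over admissible colourings of its edges. Maria and Spreer
reduced the cost of computing it to $O(\lfloor r/2\rfloor^{n+1})$ arithmetic
operations for $r$ odd and $q=1$, and the known worst case bounds for general $r$
have the form $r^{\Theta(n)}$.

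We remove $r$ from the base of the exponential. For every closed $3$-manifold
triangulation and all $r$ and $q$, we compute $\tv_{r,q}$ exactly and
deterministically in $2^{O(n)}\, r^2 (\log r)^{O(1)}$ bit operations. Instead of
enumerating colourings, the algorithm derives from the triangulation a linear
recurrence of single exponential size, and evaluates it at a root of unity.

The bound has the best possible form. Under the counting exponential time
hypothesis, $2^{O(n)}$ cannot be replaced by $2^{o(n)}$ for any fixed $r\geq4$. For a
fixed manifold, writing the result in the power basis of the cyclotomic field can
take $\Omega(r^2)$ bits. Finally, $n$ cannot be replaced by the treewidth of the dual
graph unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The usual way to prove that two triangulated $3$-manifolds are different is to compute
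an invariant on which they disagree. The \emph{Turaev-Viro invariants}
$\tv_{r,q}$~\cite{TV92} are well suited to this task. They form an infinite family, so
that the degree $r$ can be raised when small values fail. Large degrees are also of
interest in their own right, since Chen and Yang~\cite{CY18} conjecture that the growth
of $\tv_{r,2}$ in $r$ determines the volume of a hyperbolic manifold. We thus consider
the problem in which both the triangulation and $r$ belong to the input.

For a triangulation $\tri$ with $n$ tetrahedra and $v$ vertices, $\tv_{r,q}(\tri)$ is a
sum over the \emph{admissible} ones among $(r-1)^{n+v}$ edge colourings. Maria and
Spreer~\cite{MS15} bound the number of colourings which have to be visited, and obtain
running time $O(\lfloor r/2\rfloor^{n+1})$ when $r$ is odd, $q=1$, and $\tri$ contains
no two-sided projective plane. Burton, Maria and Spreer~\cite{BMS15} need
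$O(n(r-1)^{6(k+1)}k^2\log r)$ operations, where $k$ is the treewidth of the dual graph
of $\tri$. For $r=4$ there is an algorithm for one-vertex triangulations which is
exponential only in the first $\Z_2$-Betti number~\cite{MS16}. Maria and
Rouill\'e~\cite{MR20} observe that the algorithms working for all $r$ have worst case
complexity $r^{\Theta(n)}$. They also show that the admissible colourings fill a
polytope of full dimension, so that no enumeration can avoid this growth. On the
other side, the problem is $\#P$-hard already for $r=4$~\cite{BMS15,KM04}, and
Galindo~\cite{Galindo26} has recently determined for which fusion categories it is
$\#P$-hard.

In this article we show that $\tv_{r,q}(\tri)$ can be computed exactly in
\[
  2^{O(n)}\; r^2\, (\log r)^{O(1)}
\]
bit operations, with absolute implied constants (Theorem~\ref{thm:main}). There is no
condition on the parity of $r$, on $q$, on the number of vertices, or on the topology of
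$\tri$. In particular, the exponent of $r$ drops from $n+1$ in~\cite{MS15} to $2+o(1)$,
and the problem is fixed parameter tractable in $n$ when $r$ is given in unary.

We first express $\tv_{r,q}(\tri)$ through a sequence of Laurent polynomials which does
not depend on $r$ (Section~\ref{sec:sum}). That such a sequence satisfies \emph{some}
linear recurrence follows from the theory of Wilf and Zeilberger~\cite{WZ92}, which
Garoufalidis and L\^e~\cite{GL05} brought to quantum topology. We need a recurrence of
size $2^{O(n)}$, together with its initial values, and we need to find both in time
$2^{O(n)}$. We achieve this in Section~\ref{sec:rec} by perturbing the summand. The idea
of obtaining single exponential bounds from a perturbation is borrowed from the work of
Bostan, Lairez and Salvy on integrals of rational functions~\cite{BLS13}. In
Section~\ref{sec:algo} we evaluate the recurrence by the classical method of binary
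splitting (see Bostan and Yurkevich~\cite{BY20} for recurrences of our type). The
difficulty there is that its leading coefficient may vanish at the root of unity.

Moreover, we show in Section~\ref{sec:lower} that the natural strengthenings of this
result fail. The dependence on $n$ is optimal up to the constant in the exponent,
assuming the counting exponential time hypothesis (Theorem~\ref{thm:lown}). The
dependence on $r$ matches the size of the output up to logarithmic factors
(Theorem~\ref{thm:lowr}). Under the exponential time hypothesis there is no algorithm
with running time $f(k)(n+r)^{o(k)}$, so the factor $r^{O(k)}$ in~\cite{BMS15} is
unavoidable (Theorem~\ref{thm:lowk}).

Note that the constant hidden in $2^{O(n)}$ is large, and that the algorithm uses
exponential memory. We have not implemented it, and for small $r$ the earlier bounds
are better.

\section{Background}
\label{sec:bg}

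\subsection{Triangulations and Turaev-Viro invariants}

Throughout, $\tri$ is a generalised triangulation of a closed connected $3$-manifold,
given by $n$ tetrahedra with their faces identified in pairs. If it has $v\leq4n$
vertices, then it has $n+v$ edges and $2n$ triangles. Its \emph{dual graph} has a node
for each tetrahedron and an arc for each triangle.

We follow the conventions of~\cite{MS15}. Let $r\geq3$ and $0<q<2r$ be coprime, and put
\[
  \zeta=e^{\pi\sqrt{-1}\,q/r},\qquad \delta=\zeta-\zeta^{-1},\qquad
  [k]=(\zeta^k-\zeta^{-k})/\delta,\qquad [k]!=[1][2]\cdots[k],\qquad [0]!=1 .
\]
Then $[k]!=0$ if and only if $k\geq r$. A \emph{colouring} $\theta$ gives each edge a
colour in $\{0,\frac12,\ldots,\frac{r-2}{2}\}$. It is \emph{admissible} if the colours
$i,j,k$ of each triangle satisfy the triangle inequalities, and $i+j+k$ is an integer
not exceeding $r-2$. A vertex has weight $|\delta|^2/(2r)=-\delta^2/(2r)$. An edge
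coloured $i$ and a triangle coloured $i,j,k$ have weights
\[
  (-1)^{2i}\,\frac{[2i+1]!}{[2i]!}
  \qquad\text{and}\qquad
  (-1)^{i+j+k}\,\frac{[i+j-k]!\,[i+k-j]!\,[j+k-i]!}{[i+j+k+1]!}.
\]
For a tetrahedron $t$, let $s_1,\ldots,s_4$ be the sums of the colours on its four
faces, and let $s'_1,s'_2,s'_3$ be the sums obtained by omitting a pair of opposite
edges. With $z^-=\max s_a$ and $z^+=\min s'_b$, the weight of $t$ is
\begin{equation}
  \label{eq:tet}
  \sum_{z^-\leq z\leq z^+}
  \frac{(-1)^z\,[z+1]!}{\prod_{a=1}^4[z-s_a]!\ \prod_{b=1}^3[s'_b-z]!}.
\end{equation}
Each difference $s'_b-s_a$ equals $i+j-k$ for some face of $t$. Hence, for admissible
$\theta$, all arguments in the denominator lie between $0$ and $r-2$. The invariant
$\tv_{r,q}(\tri)\in\Q(\zeta)$ is the sum, over all admissible colourings, of the product
of the weights of all vertices, edges, triangles and tetrahedra. To \emph{compute} it
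means to find its rational coordinates in the power basis $1,\zeta,\zeta^2,\ldots$ of
$\Q(\zeta)$.

\subsection{Arithmetic}
\label{ssec:arith}

Running times count bit operations, and $\Ot$ hides a fixed power of a logarithm. We
write $\N=\{0,1,\ldots\}$ and $|s|=\sum|s_j|$ for $s\in\Z^m$, and we denote the standard
basis vectors by $e_j$. For a Laurent polynomial $f$, let $\|f\|$ be the sum of the
absolute values of its coefficients. The $L$-th cyclotomic polynomial is $\Phi_L$. Its
degree satisfies $\varphi(L)\geq\sqrt{L/2}$.

We use the following standard facts, see~\cite{GG13}. Integers, and dense integer
polynomials in at most two variables, can be multiplied in quasi-linear time. The same
bound holds for division and the extended Euclidean algorithm in $\F_p[\omega]$, for
reducing an integer modulo a list of primes, and for Chinese remaindering. For matrices
of integer polynomials in at most three variables, determinants and kernel vectors can
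be computed in time polynomial in the dimension, the degrees, and the bit length of the
coefficients.

\section{Admissible colourings and unconstrained sums}
\label{sec:sum}

In this section we rewrite the state sum as a sum over all of $\N^m$, with $m=O(n)$ and
with a summand which does not depend on $r$. We first remove the denominators, and then
the admissibility conditions. Put
\[
  L=8r \qquad\text{and}\qquad
  \fac{k}=\delta^k[k]!=\prod_{h=1}^k(\zeta^h-\zeta^{-h}).
\]

\begin{lemma}
\label{lem:factorials}
In polynomial time we can find integers $m_0,m_1,J=O(n)$, signs
$\lambda_0,\ldots,\lambda_{m_0}\in\{\pm1\}$, and affine forms $\ell_1,\ldots,\ell_J$ in
$u=(u_0,\ldots,u_{m_0})$ with integer coefficients and $\|\ell_i\|\leq18$, such that
\begin{equation}
  \label{eq:factorials}
  \tv_{r,q}(\tri)=\kappa
  \sum_{\substack{u\in\{0,\ldots,r-1\}^{m_0+1}\\ \ell_1(u)\equiv\cdots\equiv\ell_J(u)\equiv0 \bmod L}}
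  \ \prod_{j=0}^{m_0}\lambda_j^{u_j}\fac{u_j},
  \qquad
  \kappa=\pm\frac{(\delta/2r)^v}{\fac{r-1}^{m_1+1}} .
\end{equation}
These data depend only on $\tri$ and the parity of $q$, except for the sign of $\kappa$,
which may also depend on the parity of $r$. Moreover,
$\fac{r-1}=r\zeta^{r(r-1)/2}$.
\end{lemma}

\begin{proof}
Expand the sums~(\ref{eq:tet}), and discard the terms with $z\geq r-1$, which vanish.
The remaining terms are indexed by \emph{states}. A state is an admissible colouring
$\theta$ together with an integer $z_t$ for each tetrahedron $t$, where
$z^-\leq z_t\leq\min\{z^+,r-2\}$. The weight of a state involves two factorials per edge,
four per triangle and eight per tetrahedron. Denote their arguments by
$k_1,\ldots,k_{m_0}$, and let $m_1$ be the number of those occurring in a denominator.

Among the arguments are $\alpha_e=2\theta(e)$ for each edge $e$ and $\beta_t=z_t+1$ for
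each tetrahedron $t$. Every other argument $k_j$ is determined by an equation which sets
$2k_j$ equal to an expression of one of the forms
\begin{gather*}
  2\alpha_1+2,\qquad \alpha_1+\alpha_2-\alpha_3,\qquad \alpha_1+\alpha_2+\alpha_3+2,\\
  2\beta_t-2-\alpha_1-\alpha_2-\alpha_3,\qquad
  \alpha_1+\alpha_2+\alpha_3+\alpha_4-2\beta_t+2 ,
\end{gather*}
where the $\alpha_i$ belong to the appropriate edges. In each equation the absolute
values of the coefficients of the unknowns sum to at most $8$, and the constant is at
most $2$ in absolute value.

The arguments of a state lie in $\{0,\ldots,r-1\}$. Conversely, every solution
$k\in\{0,\ldots,r-1\}^{m_0}$ of these equations comes from a unique state. Indeed, the
edge factorials give the range of $\theta$. The numerators of the triangles give the
parity condition and the triangle inequalities, and their denominators give the upper
bound. The factorials of $t$ give the range of $z_t$.

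Now replace each $[k]!$ by $\delta^{-k}\fac{k}$. This produces a factor $\delta^{-1}$ for
each edge and each tetrahedron, and a factor $\delta$ for each triangle. Their product is
$\delta^{-v}$, which combines with the vertex weights to $(-\delta/2r)^v$. The signs in
the weights multiply to $\pm\prod_j(\pm1)^{k_j}$, with signs independent of the state.

Let $\eta=-\zeta^r=(-1)^{q+1}$. From $\zeta^{r-h}-\zeta^{h-r}=\eta(\zeta^h-\zeta^{-h})$
we obtain
\[
  \frac1{\fac{k}}=\frac{\eta^{r-1-k}\fac{r-1-k}}{\fac{r-1}},\qquad 0\leq k\leq r-1 .
\]
Accordingly, put $u_j=k_j$ for a numerator and $u_j=r-1-k_j$ for a denominator. We add
a variable $u_0=r-1$ with $\lambda_0=1$, and compensate for its factor $\fac{u_0}$ in
$\kappa$. Substituting $k_j=u_j$ or $k_j=u_0-u_j$ turns the equations above into
$\ell_1(u)=\cdots=\ell_{J-1}(u)=0$, with forms independent of $r$. Let
$\ell_J(u)=8(u_0+1)$.

For $u\in\{0,\ldots,r-1\}^{m_0+1}$, the congruence $\ell_J(u)\equiv0 \bmod L$ holds if
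and only if $u_0=r-1$. In this case all $k_j$ lie in $\{0,\ldots,r-1\}$, and so
$|\ell_i(u)|\leq8(r-1)+2<L$ for $i<J$. The other congruences are thus equivalent to
the equations, which proves~(\ref{eq:factorials}). The last statement follows from
$\prod_{h=1}^{r-1}(1-\zeta^{-2h})=r$.
\qed \end{proof}

From now on $\omega$ is an indeterminate.

\begin{definition}
\label{def:term}
A \emph{term} is a map $c\colon\N^m\to\Z[\omega^{\pm1}]$ satisfying $c(0)=1$ and
\[
  c(u+e_j)=P_j(\omega^{u_1},\ldots,\omega^{u_m})\,c(u),\qquad u\in\N^m,\ 1\leq j\leq m,
\]
for given $P_j\in\Z[\omega^{\pm1}][w_1^{\pm1},\ldots,w_m^{\pm1}]$. Let $D_j$ be the
largest value of $|s|$ for a monomial $w^s$ of $P_j$. The \emph{size} of the term is the
least integer $\mu$ such that $m+\sum_jD_j\leq\mu$, all $\|P_j\|\leq\mu$, and all
exponents of $\omega$ in the $P_j$ lie in $[-\mu,\mu]$. The \emph{sums} of the term are
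\[
  a_N=\sum_{u\in\N^m,\ |u|=N}c(u)\ \in\ \Z[\omega^{\pm1}],
\]
with $a_N=0$ for $N<0$.
\end{definition}

Note that $\|a_N\|\leq\mu^{2N}$, and that the exponents of $a_N$ are at most
$\mu N(N+1)$ in absolute value.

Let $g=4$ if $q$ is odd, and $g=8$ if $q$ is even. Then $\zeta$ has order $L/g$, and
there is a primitive $L$-th root of unity $\xi$ with $\xi^g=\zeta$.

\begin{proposition}
\label{prop:sum}
In polynomial time we can construct a term of size $O(n)$ in $m=m_0+J+2$ variables,
depending only on $\tri$ and the parity of $q$, whose sums satisfy
\begin{equation}
  \label{eq:tvsum}
  \tv_{r,q}(\tri)=\kappa\,L^{-J}\sum_{i=0}^J(-1)^i\binom Ji\,a_{(m-i)L}(\xi).
\end{equation}
\end{proposition}

\begin{proof}
We use the variables $u_0,\ldots,u_{m_0}$ and $y_0,\ldots,y_J$, and define
\[
  c(u,y)=\omega^{y_1\ell_1(u)+\cdots+y_J\ell_J(u)}\
  \prod_{j=0}^{m_0}\Big(\lambda_j^{u_j}\prod_{h=1}^{u_j}(\omega^{gh}-\omega^{-gh})\Big).
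\]
Let $A_{ij}$ be the coefficient of $u_j$ in $\ell_i$. Raising $u_j$ by one multiplies $c$
by
\[
  \lambda_j\big(\omega^{g(u_j+1)}-\omega^{-g(u_j+1)}\big)\,\omega^{\sum_iA_{ij}y_i}.
\]
Raising $y_i$ multiplies it by $\omega^{\ell_i(u)}$ if $i\geq1$, and by $1$ if $i=0$.
Since $\sum_{i,j}|A_{ij}|=O(n)$, this is a term of size $O(n)$.

At $\omega=\xi$ the term vanishes as soon as some $u_j\geq r$. It has period $L$ in each
of $y_1,\ldots,y_J$, and it does not depend on $y_0$. Hence
\[
  (1-x^L)^J\sum_{N\geq0}a_N(\xi)x^N=\frac{Z(x)}{1-x},
\]
where $Z(x)$ is the sum of $c(u,y)(\xi)\,x^{|u|+|y|}$ over $0\leq u_j<r$, $y_0=0$, and
$0\leq y_1,\ldots,y_J<L$. As $\deg Z<mL$, the coefficient of $x^{mL}$ on the right is
$Z(1)$. On the left it is the sum in~(\ref{eq:tvsum}). Finally,
$\sum_{y=0}^{L-1}\xi^{y\ell}$ equals $L$ if $L$ divides $\ell$, and $0$ otherwise. Thus
$Z(1)$ is $L^J$ times the sum in~(\ref{eq:factorials}).
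\qed \end{proof}

\section{Bounds on the size of recurrences}
\label{sec:rec}

Let $c$ be any term of size $\mu$. In this section we show that its sums $a_N$ can be
computed without visiting the $\binom{N+m-1}{m-1}$ summands.

\subsection{A perturbed term}

The defining relations of $c$ give linear relations between weighted generating series
of $c$. We perturb $c$ so that, in the $j$-th relation, the shifts in direction $e_j$ are
longer than all others. The relations then reduce every series to those indexed by a
box.

Let $\varepsilon$ be a new indeterminate, and put $H_j=D_j+2$ and
$Q_j(w)=1+\varepsilon(w^{H_j}+w^{-H_j})$. For $s\in\Z^m$ define
\[
  \tilde c(u)=\frac{c(u)}{\prod_{j=1}^m\prod_{h=1}^{u_j}Q_j(\omega^h)},\qquad
  F_s(x)=\sum_{u\in\N^m}\omega^{s\cdot u}\,\tilde c(u)\,x^{|u|}\ \in\ \Q(\omega,\varepsilon)[[x]].
\]
The coefficients of $F_s$ are regular at $\varepsilon=0$, and there $F_0$ specialises to
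$\sum_Na_Nx^N$. Let
\[
  \Omega=\{s\in\Z^m : |s_j|\leq H_j\text{ for all }j\},\qquad Y(x)=(F_s(x))_{s\in\Omega}.
\]
Since $\sum_j(H_j+1)\leq3\mu$, we have $|\Omega|\leq2^{3\mu}$.

\begin{lemma}
\label{lem:system}
In time $2^{O(\mu)}$ we can compute a matrix $B(x)$ over
$\Z[x,\omega^{\pm1},\varepsilon^{-1}]$ such that
\begin{equation}
  \label{eq:system}
  Y(\omega x)=B(x)\,Y(x).
\end{equation}
Its entries have exponents and coefficient bit lengths $O(\mu^2)$, and $B(0)$ does not
involve $\omega$.
\end{lemma}

\begin{proof}
Fix $j$, write $H=H_j$, and expand $(1-\omega w_j)P_j=\sum_\sigma p_\sigma w^\sigma$ with
$p_\sigma\in\Z[\omega^{\pm1}]$. Here $|\sigma|\leq H-1$. For $s\in\Z^m$ consider the
series
\[
  \sum_{u\in\N^m}\omega^{s\cdot u}\,(1-\omega^{u_j})\,Q_j(\omega^{u_j})\,\tilde c(u)\,x^{|u|}.
\]
Its terms with $u_j=0$ vanish, so we may replace $u$ by $u+e_j$ and use
\[
  Q_j(\omega^{u_j+1})\,\tilde c(u+e_j)=P_j(\omega^{u_1},\ldots,\omega^{u_m})\,\tilde c(u).
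\]
Comparing the result with the direct expansion of the series gives
\begin{equation}
  \label{eq:relation}
  \varepsilon F_{s-He_j}-\varepsilon F_{s+(1-H)e_j}+F_s-F_{s+e_j}
  +\varepsilon F_{s+He_j}-\varepsilon F_{s+(H+1)e_j}
  =x\,\omega^{s_j}\sum_\sigma p_\sigma F_{s+\sigma}.
\end{equation}

We claim that for $s'\notin\Omega$ one such relation expresses $F_{s'}$ through series
$F_{s''}$ with $|s''|<|s'|$. Choose $j$ with $|s'_j|>H_j=H$.
\begin{itemize}
\item If $s'_j>H$, take $s=s'-(H+1)e_j$. Then $|s'|=|s|+H+1$, whereas all other indices
  in~(\ref{eq:relation}) have norm at most $|s|+H$.
\item If $s'_j<-H$, take $s=s'+He_j$. Then $s_j\leq-1$ and $|s'|=|s|+H$. All other
  indices have norm at most $|s|+H-1$. For $s+He_j$ and $s+(H+1)e_j$ this holds because
  $|s+e_j|=|s|-1$, and for the rest it is immediate.
\end{itemize}
In both cases we solve for $F_{s'}$ by dividing by $\pm\varepsilon$. The resulting
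coefficients lie in the ring
\[
  R=\Z[\varepsilon^{-1}]+x\,\Z[x,\omega^{\pm1},\varepsilon^{-1}].
\]

There are at most $2^m\binom{3\mu+m}{m}\leq2^{5\mu}$ indices $s'$ with $|s'|\leq3\mu$. We
treat them in order of increasing norm, and write each $F_{s'}$ as an $R$-linear
combination of the entries of $Y$. The depth of this recursion is at most $3\mu$. The
coefficients in a single step have norms summing to at most $2\mu+5$, degree at most one
in $x$ and in $\varepsilon^{-1}$, and exponents $O(\mu)$ in $\omega$. This gives the
stated bounds on size and time.

Finally, $F_s(\omega x)=F_{s+(1,\ldots,1)}(x)$, and $|s+(1,\ldots,1)|\leq3\mu$ for
$s\in\Omega$. The combinations found for these indices are the rows of $B$. As they have
entries in $R$, the matrix $B(0)$ is free of $\omega$.
\qed \end{proof}

\subsection{Initial values and a scalar recurrence}

The matrix $B$ has poles at $\varepsilon=0$, so the perturbation cannot be removed
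from~(\ref{eq:system}) directly. It can be removed from the following two consequences.

\begin{theorem}
\label{thm:rec}
Let $a_N$ be the sums of a term of size $\mu$.
\begin{enumerate}[(i)]
\item The Laurent polynomials $a_0,\ldots,a_N$ can be computed in time
  $2^{O(\mu)}(N+1)^{O(1)}$.
\item In time $2^{O(\mu)}$ we can compute a positive integer $\Delta=2^{O(\mu)}$ and
  polynomials $\gamma_0,\ldots,\gamma_\Delta\in\Z[\omega,X]$, of degree at most $\Delta$
  in each variable and with $\|\gamma_k\|\leq2^\Delta$, such that $\gamma_0\neq0$ and
  \begin{equation}
    \label{eq:rec}
    \sum_{k=0}^\Delta\gamma_k(\omega,\omega^N)\,a_{N-k}=0\qquad\text{for all }N\geq0 .
  \end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $Y=\sum_NY_Nx^N$ and $B=\sum_kB_kx^k$. All entries of $Y_0$ are $1$, and
(\ref{eq:system}) says that
\[
  (\omega^N\,\mathrm{Id}-B_0)\,Y_N=\sum_{k\geq1}B_kY_{N-k}.
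\]
The matrix $B_0$ is defined over $\Q(\varepsilon)$. For $N\geq1$ the element $\omega^N$
is transcendental over this field, and hence it is not an eigenvalue of $B_0$. Thus the
system determines $Y_N$ from its predecessors.

To control the sizes, let $\Pi_N=\prod_{j=1}^m\prod_{h=1}^NQ_j(\omega^h)$. The entry of
$\Pi_NY_N$ with index $s$ is
\[
  \sum_{|u|=N}\omega^{s\cdot u}\,c(u)\prod_{j=1}^m\ \prod_{h=u_j+1}^{N}Q_j(\omega^h).
\]
This is a Laurent polynomial in $\omega$ and $\varepsilon$ of norm at most
$\mu^{2N}3^{mN}$, with exponents polynomial in $\mu$ and $N$. Since $\Pi_{N-k}$ divides
$\Pi_N$, the vector $\Pi_NY_N$ solves a non-singular system of $|\Omega|$ linear equations
whose coefficients are known Laurent polynomials of size $(\mu+N)^{O(1)}$. Cramer's rule
computes it within the stated time. Setting $\varepsilon=0$ in the entry with index $0$
gives $a_N$.

(ii) For $0\leq i\leq|\Omega|$, let $\rho_i$ be the row with index $0$ of
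$B(\omega^{i-1}x)\cdots B(\omega x)B(x)$, the empty product being the identity. Then
$F_0(\omega^ix)=\rho_iY(x)$. These $|\Omega|+1$ rows of length $|\Omega|$ are linearly
dependent, and their entries have exponents and bit lengths $2^{O(\mu)}$. In time
$2^{O(\mu)}$ we thus find $b_i\in\Z[x,\omega,\varepsilon]$, not all zero, with
\[
  \sum_ib_i\,F_0(\omega^ix)=0 .
\]
Divide the $b_i$ by the highest power of $\varepsilon$ dividing all of them, and set
$\varepsilon=0$. Then divide by the highest common power of $x$. This leaves an identity
\[
  \sum_{i,k}b_{ik}(\omega)\,x^k\sum_Na_N\,\omega^{iN}x^N=0
\]
in which some $b_{i0}$ is non-zero. Its coefficient of $x^N$ is~(\ref{eq:rec}), with
$\gamma_k=\sum_ib_{ik}(\omega)\,\omega^{-ik}X^i$. We multiply all $\gamma_k$ by a common
power of $\omega$ to make them polynomials, choose $\Delta$ large enough, and pad the list
with zeros.
\qed \end{proof}

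\section{A single exponential algorithm to compute $\tv_{r,q}$}
\label{sec:algo}

Proposition~\ref{prop:sum} and Theorem~\ref{thm:rec}(i) already give running time
$2^{O(n)}r^{O(1)}$. In this section we use the recurrence to bring the exponent of $r$
down to two.

\subsection{Evaluating the recurrence at a root of unity}

The leading coefficient of~(\ref{eq:rec}) may vanish at $\xi$. We show that its total
order of vanishing is bounded independently of $L$, and we carry enough precision to
absorb it.

\begin{theorem}
\label{thm:eval}
Given a term of size $\mu$ and integers $L\geq2$ and $0\leq N\leq\mu L$, the remainder of
$a_N$ modulo $\Phi_L$ can be computed in time $2^{O(\mu)}\Ot(L^2)$.
\end{theorem}

\begin{proof}
Compute the recurrence~(\ref{eq:rec}). If $\varphi(L)\leq\Delta$ or $N\leq\Delta$, then
$N=2^{O(\mu)}$ and Theorem~\ref{thm:rec}(i) suffices. So assume that $\varphi(L)>\Delta$
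and $N>\Delta$. We multiply $a_0,\ldots,a_N$ by $\omega^{L\mu N(N+1)}$. This makes them
polynomials, and it changes neither the recurrence nor their remainders.

For $\Delta<i\leq N$ let $f_i=\gamma_0(\omega,\omega^i)$. By~(\ref{eq:rec}), the vectors
$\mathbf a_i=(a_i,\ldots,a_{i-\Delta+1})^T$ satisfy $f_i\,\mathbf a_i=C_i\,\mathbf a_{i-1}$.
Here $C_i$ has first row $(-\gamma_k(\omega,\omega^i))_{1\leq k\leq\Delta}$, entries $f_i$
just below the diagonal, and zeros elsewhere. Let $U$ be the first entry of
$C_N\cdots C_{\Delta+1}\mathbf a_\Delta$, and let $W=f_N\cdots f_{\Delta+1}$. Then
\begin{equation}
  \label{eq:UW}
  U=a_N\,W\qquad\text{in }\Z[\omega].
\end{equation}

\smallskip
\noindent
{\bf Order of vanishing:}
Let $\gamma^*\in\Z[\omega]$ be a non-zero coefficient of $\gamma_0$, regarded as a
polynomial in $X$. Call a prime $p>\max\{L,\Delta(N+1)\}$ \emph{good} if $\gamma^*$ and
$\Phi_L$ are coprime modulo $p$. As $\deg\gamma^*<\varphi(L)$, their resultant is a
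non-zero integer, of absolute value at most $2^{\Delta L}$. Hence all but at most
$\Delta L$ primes in this range are good.

Let $p$ be good and let $\alpha\in\overline{\F}_p$ be a root of $\Phi_L$. It is a simple
root and has multiplicative order $L$. We claim that its multiplicity in $W$ is at most
\[
  \nu=\mu\Delta(\Delta+1)^2 .
\]
The polynomial $\gamma_0(\alpha,X)$ is non-zero. So $f_i(\alpha)=0$ holds for at most
$\Delta$ residues $i$ modulo $L$, and thus for at most $\mu\Delta$ indices $i$. Since
$i>\Delta$, distinct monomials of $\gamma_0$ remain distinct in $f_i$. Modulo $p$ we can
therefore write $f_i=\sum_{l=1}^{T}c_l\,\omega^{n_l}$ with $1\leq T\leq(\Delta+1)^2$,
non-zero $c_l$, and distinct exponents $0\leq n_l<p$. If $\alpha$ had multiplicity at
least $T$ in $f_i$, then applying powers of $\omega\,\frac{d}{d\omega}$ would give
$\sum_lc_l\,\alpha^{n_l}n_l^{\,e}=0$ for $0\leq e<T$. This contradicts the invertibility
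of the Vandermonde matrix of the $n_l$, and the claim follows.

\smallskip
\noindent
{\bf Computing the products:}
We compute $U$ and $W$ in the ring $\mathcal A=\Z[\omega]/((\omega^L-1)^{\nu+1})$. With
$h=\omega^L-1$, this ring has the basis $\omega^ah^b$, where $0\leq a<L$ and
$0\leq b\leq\nu$. Multiplication in $\mathcal A$ is a product of bivariate polynomials,
followed by the substitution $\omega^L=1+h$ and a truncation. Since
$\omega^{a+jL}=\omega^a(1+h)^j$, the coordinates of a polynomial $f$ are at most
$\|f\|(\deg f+1)^\nu$ in absolute value.

The entries of a product of $l$ consecutive matrices $C_i$ have norm at most
$(\Delta2^\Delta)^l$ and degree at most $l\Delta(N+1)$. Their coordinates in $\mathcal A$
thus have $2^{O(\mu)}(l+\log L)$ bits, and two such products are multiplied in time
$2^{O(\mu)}\Ot(Ll)$. We arrange the multiplications in a balanced binary tree. The level
with products of length $l$ has $O(N/l)$ nodes, so each level costs
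$2^{O(\mu)}\Ot(L^2)$. The same applies to $W$, and $\mathbf a_\Delta$ is provided by
Theorem~\ref{thm:rec}(i).

\smallskip
\noindent
{\bf Dividing:}
Let $p$ be good. Reduce $U$ and $W$ modulo $p$ and $\Phi_L^{\nu+1}$, and let
$G=\gcd(W,\Phi_L^{\nu+1})$ in $\F_p[\omega]$. By the claim, $G$ divides $\Phi_L^\nu$ and
$W/G$ is coprime to $\Phi_L$. Hence~(\ref{eq:UW}) gives
\[
  a_N\equiv(U/G)\,(W/G)^{-1}\pmod{p,\ \Phi_L}.
\]
Once $U$ and $W$ are known modulo $p$, this takes $2^{O(\mu)}\Ot(L)$ operations in $\F_p$.
The same is true for the test whether $p$ is good.

It remains to count the primes needed. Let $\Psi=(\omega^L-1)/\Phi_L$. For $0\leq a<L$, the
quotient of $\omega^a$ by $\Phi_L$ equals the quotient of $\omega^a\Psi$ by $\omega^L-1$,
which has norm at most $\|\Psi\|$. The remainder of $\omega^a$ therefore has norm at most
$1+\|\Psi\|\,\|\Phi_L\|\leq1+2^L$. As $\|a_N\|\leq\mu^{2N}$, the coefficients we look for
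have $O(\mu^2L)$ bits, and $O(\mu^2L)$ good primes determine them. By Chebyshev's
estimates, a sieve finds this many good primes below $2^{O(\mu)}L\log L$. We reduce each of
the $2^{O(\mu)}L$ coordinates of $U$ and $W$ modulo all these primes at once, divide as
above, and finish by Chinese remaindering. Each of these stages takes time
$2^{O(\mu)}\Ot(L^2)$.
\qed \end{proof}

\subsection{The algorithm}

\noindent
{\bf Input}: A closed $3$-manifold triangulation $\tri$ with $n$ tetrahedra, and coprime
integers $r\geq3$ and $0<q<2r$.

\smallskip
\noindent
{\bf 1.}: Construct the term of Proposition~\ref{prop:sum}.

\smallskip
\noindent
{\bf 2.}: Compute its recurrence and initial values as in Theorem~\ref{thm:rec}.

\smallskip
\noindent
{\bf 3.}: With $L=8r$, compute $a_{(m-i)L}$ modulo $\Phi_L$ for $0\leq i\leq J$ as in
Theorem~\ref{thm:eval}.

\smallskip
\noindent
{\bf 4.}: Evaluate~(\ref{eq:tvsum}) in $\Q[\omega]/(\Phi_L)$, and rewrite the result in
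powers of $\zeta$.

\begin{theorem}
\label{thm:main}
For every closed $3$-manifold triangulation $\tri$ with $n$ tetrahedra, and all coprime
$r\geq3$ and $0<q<2r$, this deterministic algorithm computes $\tv_{r,q}(\tri)$ exactly in
$2^{O(n)}\,r^2(\log r)^{O(1)}$ bit operations.
\end{theorem}

\begin{proof}
The term has size $\mu=O(n)$, and $m\leq\mu$. Correctness and the cost of the first three
steps thus follow from Proposition~\ref{prop:sum} and Theorems~\ref{thm:rec}
and~\ref{thm:eval}. By Lemma~\ref{lem:factorials}, $\kappa$ is a rational number with
$O(n\log r)$ bits times $\delta^v$ times a power of $\zeta=\xi^g$. Hence
(\ref{eq:tvsum}) is evaluated by $O(n)$ operations on polynomials of degree $O(r)$ whose
coefficients have $O(n^2r)$ bits.

The result lies in $\Q(\zeta)\subseteq\Q(\xi^4)$. Since
$\Phi_{8r}(\omega)=\Phi_{2r}(\omega^4)$, it is represented by a polynomial in $\omega^4$.
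If $q$ is odd, then $\xi^4=\zeta$ and we are done. If $q$ is even, then $r$ is odd and
$\xi^4=-\zeta^{(r+1)/2}$. We substitute this, reduce the exponents modulo $r$, and take the
remainder modulo $\Phi_r$. All of Step~4 takes time $n^{O(1)}\Ot(r^2)$.
\qed \end{proof}

\section{Lower bounds for computing $\tv_{r,q}$}
\label{sec:lower}

In this section we ask whether Theorem~\ref{thm:main} can be improved in its dependence on
$r$ or on $n$, or by replacing $n$ with the treewidth. The exponential time hypothesis
(ETH) states that, for some $\epsilon>0$, satisfiability of $3$-CNF formulae in $N$
variables cannot be decided in time $O(2^{\epsilon N})$. The weaker hypothesis \#ETH states
the same for counting satisfying assignments.

\subsection{The size of the output}

Let $M$ be a closed hyperbolic manifold obtained by Dehn surgery on the figure-eight knot.
By Wong and Yang~\cite[Theorem~1.2]{WY20}, who extend work of Ohtsuki~\cite{Ohtsuki18},
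$\frac{2\pi}{r}\log\tv_{r,2}(M)$ tends to the volume of $M$ as $r$ runs through the odd
integers. This makes one coordinate of $\tv_{r,2}(M)$ exponentially large. We show that a
positive proportion of them are.

\begin{theorem}
\label{thm:lowr}
For $r$ prime, the coordinates of $\tv_{r,2}(M)$ in the power basis of $\Q(\zeta)$ have
total bit length $\Omega(r^2)$.
\end{theorem}

\begin{proof}
Fix a triangulation of $M$. Let $b_0,\ldots,b_{r-2}$ be the coordinates, put $b_{r-1}=0$,
and let $V_j=\sum_kb_ke^{2\pi\sqrt{-1}\,jk/r}$ for $0\leq j<r$. For $j\neq0$, Galois
conjugation gives $V_j=\tv_{r,2j}(M)$. There is a constant $\sigma>0$ with
$|V_1|\geq e^{\sigma r}$ for large $r$.

We first show that $|V_j|\leq e^{\sigma r/2}$ for all but a bounded number of $j$. For
$\zeta=e^{2\pi\sqrt{-1}\,j/r}$ we have $\log|\fac k|=\sum_{i=1}^kf(2ij/r)$, where
$f(y)=\log|1-e^{2\pi\sqrt{-1}\,y}|$. The function $f$ has mean zero, and it is a decreasing
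limit of continuous functions. So for every $\tau>0$ there is a real trigonometric
polynomial $\psi\geq f$ with mean at most $\tau$. Let $H$ be its degree. Summing geometric
series gives, for $k<r$ and $r>\max\{H,2\}$,
\[
  \log|\fac k|\ \leq\ \tau r+\sum_{0<|h|\leq H}\frac{|\hat\psi(h)|}{2\,\mathrm{dist}(2hj/r,\Z)} .
\]
Let $C=\sum_h|\hat\psi(h)|/\tau$. For all but at most $2CH$ values of $j\neq0$, all these
distances are at least $C/r$, and then $\log|\fac k|\leq2\tau r$. As $|\kappa|\leq1$,
(\ref{eq:factorials}) yields $|V_j|\leq(re^{2\tau r})^{m_0+1}$. This is at most
$e^{\sigma r/2}$ if $\tau$ is small and $r$ is large.

Let the constant $E$ bound the number of exceptional $j$, including $j=0$, and let
$\beta^2=\sum_kb_k^2$. By Parseval's identity,
$r\beta^2=\sum_j|V_j|^2\geq e^{2\sigma r}$. Fourier inversion and the Cauchy-Schwarz
inequality give, for large $r$,
\[
  |b_k|\leq\frac1r\sum_j|V_j|\leq\beta\sqrt{E/r}+e^{\sigma r/2}\leq2\beta\sqrt{E/r}.
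\]
The coordinates with $b_k^2<\beta^2/(2r)$ contribute at most half of $\beta^2$. Hence at
least $r/(8E)$ coordinates satisfy $|b_k|\geq\beta/\sqrt{2r}\geq e^{\sigma r}/(2r)$, and each
of them has $\Omega(r)$ bits.
\qed \end{proof}

\subsection{Graph manifolds}
\label{ssec:graph}

Both remaining bounds use graph manifolds, as does Galindo's proof of
$\#P$-hardness~\cite{Galindo26}. From now on $q=1$, and colours are doubled, so that they
range over $\{0,\ldots,r-2\}$. Put
\[
  S_{ab}=\sqrt{2/r}\,\sin\frac{\pi(a+1)(b+1)}r,\qquad d_a=S_{0a}/S_{00}=[a+1].
\]

Let $\Gamma$ be a connected multigraph with at least one arc and without loops, and let each
node $x$ carry an integer $g_x\geq0$. Let $\Sigma_x$ be the oriented surface of genus $g_x$
with one boundary circle for each arc at $x$. The manifold $M(\Gamma,g)$ is obtained from
the products $\Sigma_x\times S^1$ by gluing, for each arc, the two corresponding boundary
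tori with the map exchanging the circle factors. We use the known formula
\begin{equation}
  \label{eq:plumb}
  \tv_{r,1}(M(\Gamma,g))=Z(\Gamma,g)^2,\qquad
  Z(\Gamma,g)=\sum_{a}\ \prod_{x}S_{0a_x}^{\,2-2g_x-\deg x}\prod_{\text{arcs }xy}S_{a_xa_y},
\end{equation}
where $a$ runs over all colourings of the nodes. Indeed, $\tv_{r,1}$ is the squared modulus
of the Reshetikhin-Turaev invariant~\cite{Roberts95,Turaev10}, which equals $Z(\Gamma,g)$ up
to a factor of modulus one, see~\cite[Chapter~X, Section~9]{Turaev10}. (In the associated
field theory, the Verlinde formula identifies the vector of $\Sigma_x\times S^1$ as
$\sum_aS_{0a}^{\chi(\Sigma_x)}\phi_a^{\otimes\deg x}$, where $\phi_a$ is the $a$-th column of
$S$. Each gluing pairs $\phi_a$ with $\phi_b$ to $(S^3)_{ab}=S_{ab}$.)

To triangulate $M(\Gamma,g)$, fix triangulations of a disc and of a pair of pants with
three edges on each boundary circle. Assemble $\Sigma_x$ from a row of $O(g_x+\deg x)$ such
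pieces. Divide $S^1$ into three edges, and subdivide each prism of $\Sigma_x\times S^1$ by
coning from the centres of its square faces and then from its own centre. The gluing maps
are simplicial, and the number of tetrahedra is $O(\sum_x(g_x+\deg x))$.

In all our instances $Z(\Gamma,g)\geq0$. So $\tv_{r,1}$ determines $Z(\Gamma,g)$, to any
polynomial number of digits in polynomial time. This precision suffices for the
interpolations below.

\subsection{The number of tetrahedra}

The \emph{independence polynomial} $I(G;\lambda)$ of a graph $G$ is the sum of
$\lambda^{|I|}$ over its independent sets $I$. Curticapean~\cite[Theorem~1.2]{Curticapean18}
proves, assuming \#ETH, that for every rational $\lambda\neq0$ there are $\epsilon,C>0$ such
that $I(G;\lambda)$ cannot be computed in time $O(2^{\epsilon N})$ on graphs with $N$ nodes and
at most $CN$ arcs. We apply his method of block interpolation to the matrix considered
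in~\cite{Galindo26}.

\begin{theorem}
\label{thm:lown}
Assume \#ETH. For every fixed $r\geq4$ there is $\epsilon>0$ such that $\tv_{r,1}$ cannot be
computed in time $O(2^{\epsilon n})$ on triangulations with $n$ tetrahedra.
\end{theorem}

\begin{proof}
Let $A_{ab}=S_{00}S_{ab}/(S_{0a}S_{0b})$. We claim that $|A_{ab}|=1$ if $a$ or $b$ lies in
$\{0,r-2\}$, and that $|A_{ab}|<1$ otherwise. Put $\alpha=a+1$ and $\beta=b+1$. Replacing
$\alpha$ by $r-\alpha$, or $\beta$ by $r-\beta$, does not change $|A_{ab}|$, so let
$\alpha,\beta\leq r/2$. We have $A_{ab}=f(\beta\pi/r)/f(\pi/r)$ with
$f(y)=\sin(\alpha y)/\sin y$. This is $1$ if $\alpha=1$ or $\beta=1$. For $\alpha\geq2$, the
function $f$ is non-negative and strictly decreasing on $(0,\pi/\alpha]$. For
$\pi/\alpha<y\leq\pi/2$ we have
\[
  |f(y)|\leq\frac1{\sin(\pi/\alpha)}<\frac1{\sin(\pi/2\alpha)}=f(\pi/2\alpha)\leq f(\pi/r).
\]
The claim follows.

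Let $G$ be a graph with $N$ nodes and $e$ arcs. As $I(G;\lambda)$ is multiplicative over
components, we may assume that $G$ is connected and $e\geq1$. By the claim, the number of
colourings of its nodes with $A_{a_xa_y}^2=1$ on all arcs is
\begin{equation}
  \label{eq:hardcore}
  2^N\,I\big(G;(r-3)/2\big).
\end{equation}
Fix $l$, and split the arcs into $\lceil e/l\rceil$ blocks of size at most $l$. Let
$\Lambda\subset[0,1]$ be the set of products of at most $l$ numbers $A_{ab}^2$, so that
$|\Lambda|\leq(l+1)^{r^2}$. The polynomial
$P(X)=X\prod_{\lambda\in\Lambda\setminus\{1\}}(X-\lambda)/(1-\lambda)$ is the indicator
function of $1$ on $\Lambda$. Hence~(\ref{eq:hardcore}) equals
\[
  \sum_a\ \prod_{\text{blocks }\mathcal B}P\Big(\prod_{xy\in\mathcal B}A_{a_xa_y}^2\Big).
\]
Expanding gives a linear combination of at most $|\Lambda|^{\lceil e/l\rceil}$ sums. Up to a
power of $S_{00}$, each of them is $Z(\Gamma,g)\geq0$, where all $g_x=1$, and where $\Gamma$
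arises from $G$ by replacing every arc by an even number, between $2$ and $2|\Lambda|$, of
parallel arcs. Its triangulation has $O(|\Lambda|e)$ tetrahedra.

Suppose that $\tv_{r,1}$ can be computed in time $O(2^{\epsilon n})$ for every $\epsilon>0$.
Then we obtain~(\ref{eq:hardcore}) in time
$e^{O(1)}\,(l+1)^{r^2\lceil e/l\rceil}\,2^{O(\epsilon|\Lambda|e)}$. Choosing first $l$ large and
then $\epsilon$ small makes this $O(2^{\epsilon'e})$ for any given $\epsilon'>0$, contradicting
Curticapean's theorem.
\qed \end{proof}

\subsection{The treewidth}

The problem of finding a clique of size $K$ in a graph with $N$ nodes is
$\mathrm W[1]$-hard, and under ETH it cannot be solved in time $f(K)N^{o(K)}$ for any
computable $f$~\cite{CHKX06}. We encode it by admissibility conditions.

\begin{theorem}
\label{thm:lowk}
With $r$ given in unary, computing $\tv_{r,1}(\tri)$ is $\mathrm W[1]$-hard under Turing
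reductions when parameterised by the treewidth $k$ of the dual graph of $\tri$. Under ETH it
cannot be done in time $f(k)(n+r)^{o(k)}$ for any computable $f$.
\end{theorem}

\begin{proof}
Let $G$ be a graph on $\{1,\ldots,N\}$ with at least one arc, let $2\leq K\leq N$, and put
$r=4N+1$. We set up a system of constraints on variables with values in
$\{0,\ldots,r-2\}$. The constraint $(x,y,z)$ requires that $x/2$, $y/2$, $z/2$ form an
admissible triangle.

\smallskip
\noindent
{\bf The constraints:}
Take variables $x_1,\ldots,x_K$, $p$ and $p'$, with the constraints $(p,p,p)$ and
$(p',p',p')$. For every $i<j$ and every ordered pair $(s,t)$ of adjacent nodes of $G$, add a
gadget consisting of
\begin{itemize}
\item a new variable $b$, its \emph{switch}, with the constraint $(b,p,p)$;
\item a chain $p=y_1,y_2,\ldots,y_N=p'$ with the constraints $(y_l,y_{l+1},p)$;
\item a chain $x_i=z_0,z_1,\ldots,z_N=y_s$ with the constraints $(z_l,z_{l+1},b)$, and a
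  second chain of this kind from $x_j$ to $y_t$.
\end{itemize}
The inner variables of all chains are new.

Consider the solutions with $p=2$ and $p'=2N$. In these, $y_l=2l$ and $b\in\{0,2,4\}$. If
$b=0$, the last two chains are constant, so that $x_i=2s$ and $x_j=2t$. If $b=2$, they may
move by $0$ or $\pm2$ in each step within $\{2,4,\ldots,2N\}$, so they can be completed
whenever $x_i$ and $x_j$ lie in this set. For each pair $i<j$, therefore, at most one switch
is zero. Let $n_0$ be the number of switches minus $\binom K2$. If $G$ has a clique of size
$K$, there is a solution in which $n_0$ switches equal $2$ and the others are zero.
Otherwise every solution has more than $n_0$ non-zero switches.

\smallskip
\noindent
{\bf The manifolds:}
Let $\Gamma$ have a node for each variable, a node for each constraint, and an arc for each
occurrence of a variable in a constraint. Let $R$ be the number of arcs. The switches get
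genus $g^*=3R\lceil\log_2r\rceil$, the nodes $p$ and $p'$ get genera $g_p,g_{p'}<2N$, and all
other nodes get genus zero. By the Verlinde formula, $\sum_cS_{xc}S_{yc}S_{zc}/S_{0c}$ is $1$
if $(x,y,z)$ holds and $0$ otherwise. Summing over the colours of the constraint nodes
in~(\ref{eq:plumb}), we see that $Z(\Gamma,g)$ is a known power of $S_{00}$ times
\[
  \sum_{\text{solutions }a}w(a)\ d_{a_p}^{-2g_p}\,d_{a_{p'}}^{-2g_{p'}}
  \prod_{\text{switches }b}d_{a_b}^{-2g^*},
  \qquad w(a)=\prod_{\text{variables }x}S_{0a_x}^{\,2-\deg x}>0 .
\]
The first two constraints force $a_p$ and $a_{p'}$ to be even. Since $r$ is odd, the $2N$ even
colours have distinct values $d_a^{-2}$, separated by at least $r^{-O(1)}$. Interpolating from
all $4N^2$ choices of $(g_p,g_{p'})$ thus yields the sum $\mathcal W$ of
$w(a)\prod_bd_{a_b}^{-2g^*}$ over the solutions with $p=2$ and $p'=2N$.

As $r^{-2}\leq S_{0a}\leq1$, we have $r^{-2R}\leq w(a)\leq r^{2R}$, and there are at most $r^R$
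solutions. Also $d_0=1$, and $d_4\geq d_2\geq2$ because $r\geq9$. If $G$ has a clique of size
$K$, then $\mathcal W\geq r^{-2R}d_2^{-2g^*n_0}$. If not, then
\[
  \mathcal W\leq r^{3R}d_2^{-2g^*(n_0+1)}\leq r^{-3R}d_2^{-2g^*n_0}.
\]
So $\mathcal W$ decides the question.

\smallskip
\noindent
{\bf The width:}
List the constraints gadget by gadget, and chain by chain within a gadget. At each point of
the list, at most $K+6$ variables occur both earlier and later: the $x_i$, $p$, $p'$, and the
current $b$, $y_s$, $y_t$ and chain variable. For each variable $x$, arrange the row of pieces
of $\Sigma_x$ in the order of the occurrences of $x$, with the handles at the end. Place each
piece next to the constraint it is glued to, and the handles directly after the last
occurrence of $x$. Every cut in the resulting linear order meets $O(K)$ tori, and every piece
has a bounded number of tetrahedra. Hence the dual graph has cutwidth $O(K)$, and thus
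treewidth $O(K)$. Since $n$, $r$ and the number of queries are polynomial in $N$, both
statements follow.
\qed \end{proof}

\end{document}
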